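\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Short Proofs on the Price of Connectivity\\ for Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The price of connectivity of a graph compares the size of a smallest connected vertex cover with the size of a smallest vertex cover. Camby, Cardinal, Fiorini and Schaudt proved that this ratio is at most $3/2$ in all induced subgraphs of a graph exactly when four specific induced subgraphs are absent. Their proof is an induction with a long case analysis.

We give a direct proof of about one page. It rests on a single fact: a connected graph that avoids the four subgraphs has a minimum vertex cover whose isolated vertices have a common neighbor. The bound then follows by counting.

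We also shorten the proofs of their characterizations for the thresholds below $3/2$, and of their theorem that comparing the price of connectivity with a fixed rational number in $(1,2)$ is $\Theta_2^p$-complete.
\end{abstract}

\section{Introduction}

A set $C$ of vertices of a graph $G$ is a \emph{vertex cover} if $V(G)\setminus C$ is independent. It is a \emph{connected vertex cover} if, in addition, the induced subgraph $G[C]$ is connected. We write $\tau(G)$ and $\tau_c(G)$ for the smallest sizes of such sets. For a disconnected graph, $\tau_c$ is summed over the components that have an edge. The \emph{Price of Connectivity} (PoC) of a graph with at least one edge is $\tau_c(G)/\tau(G)$.

The basic way to connect a cover is to add one vertex at a time.

\begin{observation}\label{obs}
Let $G$ be a connected graph with an edge, and let $C$ be a vertex cover such that $G[C]$ has $c$ components.
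\begin{enumerate}[(a)]
\item If $c\geqslant 2$ and $S$ is a component of $G[C]$, then some vertex outside $C$ has neighbors in both $S$ and $C\setminus S$.
\item $\tau_c(G)\leqslant |C|+c-1$.
\end{enumerate}
\end{observation}

Indeed, a shortest path from $S$ to $C\setminus S$ has at least one inner vertex, and all its inner vertices lie in the independent set $V(G)\setminus C$. So it has exactly one, which proves (a). Adding this vertex to $C$ lowers the number of components, and repeating this proves (b).

In particular, the PoC is always less than $2$. Camby, Cardinal, Fiorini and Schaudt~\cite{CCFS} determined, for each $t\in[1,3/2]$, the graphs all of whose induced subgraphs have PoC at most $t$. The principal case is $t=3/2$ (Theorem~\ref{thm:32} below), and our main purpose is to give a simple proof of it.

Their proof removes two components of a minimum vertex cover, applies induction, and reconnects the three resulting pieces. The last step takes four cases, with subcases, and a lemma on induced cycles of length seven that has a case analysis of its own. We avoid all of this by ignoring the components with two or more vertices. Such a component can pay for one added vertex without exceeding the ratio $3/2$, so its structure is irrelevant. Only the one-vertex components remain, and we show that, for a suitable cover, a single vertex joins them all. We also give short proofs for the lower thresholds and for the complexity theorem of~\cite{CCFS}. The results of that paper on critical graphs are not discussed here.

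All graphs are finite and simple. As usual, $P_k$ and $C_k$ are the path and the cycle with $k$ vertices, $N(v)$ is the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A graph is \emph{$(H_1,\dots,H_\ell)$-free} if none of its induced subgraphs is isomorphic to any $H_i$. We identify a component with its vertex set, and call a vertex \emph{adjacent} to a component if it has a neighbor there.

The PoC originates in work of Cardinal and Levy~\cite{CL} on dense graphs. After~\cite{CCFS}, Camby~\cite{Camby} proposed conjectures on it and studied critical graphs further, and Hartinger, Johnson, Milani\v{c} and Paulusma~\cite{HJMP} treated more general transversals in graphs with one forbidden induced subgraph. We know of no proof of Theorem~\ref{thm:32} other than that of Camby et al. The last step of our Lemma~\ref{lem:main} is the classical argument by which excluding $C_6$ yields a Helly property; see Groshaus and Szwarcfiter~\cite{GS} and the survey~\cite{DPS}. Ideas taken from~\cite{CCFS} are credited where they are used.

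\section{Our results}

The four theorems of this section, like Observation~\ref{obs}, are from~\cite{CCFS}. What we contribute are the proofs in Section~\ref{sec:proofs}.

\subsection{Computational Complexity}

A problem belongs to $\Theta_2^p$ if it has a polynomial-time algorithm that asks logarithmically many questions to an NP-oracle.

\begin{theorem}\label{thm:complexity}
For each fixed rational $r\in(1,2)$, it is $\Theta_2^p$-complete to decide whether a given connected graph has PoC at most $r$.
\end{theorem}

As in~\cite{CCFS}, we reduce from the following problem, which Spakowski and Vogel~\cite{SV} proved $\Theta_2^p$-complete: given graphs $G$ and $H$, is $\tau(H)\leqslant\tau(G)$? This is the only result we use without proof, and only Theorem~\ref{thm:complexity} depends on it. The original reduction has five steps, two main gadgets, and a search for a lattice point in a cone. Ours has one gadget and an explicit padding.

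\subsection{PoC-Perfect Graphs}

A graph is \emph{PoC-perfect} if $\tau_c(H)=\tau(H)$ for all its induced subgraphs $H$.

\begin{theorem}\label{thm:1}
For any graph $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is PoC-perfect.
\item $G$ is $(P_5,C_5,C_4)$-free.
\item $G$ is a $P_5$-free chordal graph.
\end{enumerate}
\end{theorem}

\subsection{PoC-Near-Perfect Graphs}

A graph is \emph{PoC-near-perfect with threshold $t$} if $\tau_c(H)\leqslant t\cdot\tau(H)$ for all its induced subgraphs $H$.

\begin{theorem}\label{thm:43}
For any graph $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is PoC-near-perfect with threshold $4/3$.
\item $G$ is $(P_5,C_4)$-free.
\end{enumerate}
\end{theorem}

Since $C_5$ has PoC $4/3$, and $P_5$ and $C_4$ have PoC $3/2$, Theorem~\ref{thm:1} settles every threshold in $[1,4/3)$ and Theorem~\ref{thm:43} every threshold in $[4/3,3/2)$.

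For the threshold $3/2$ we need two more graphs. Start from a path $v_1v_2\dots v_7$. Adding both chords $v_1v_4$ and $v_4v_7$ gives $\Delta_1$, and adding exactly one of them gives $\Delta_2$ (see Fig.~\ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \i in {1,...,7}
  \node[circle,fill=black,inner sep=1.5pt,label=below:{$v_{\i}$}] (v\i) at (\i,0) {};
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7);
\draw[dashed] (v1) to[bend left=40] (v4);
\draw[dashed] (v4) to[bend left=40] (v7);
\end{tikzpicture}
\caption{With none, one or both of the dashed edges, this graph is $P_7$, $\Delta_2$ or $\Delta_1$, respectively.}
\label{fig}
\end{figure}

\begin{theorem}\label{thm:32}
For any graph $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is PoC-near-perfect with threshold $3/2$.
\item $G$ is $(P_7,C_6,\Delta_1,\Delta_2)$-free.
\end{enumerate}
\end{theorem}

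The proof of Theorem~\ref{thm:32} is in Section~\ref{sec:32}. It does not use the other three theorems.

\section{Proofs}\label{sec:proofs}

\subsection{Complexity result}

The gadget below is a pruned form of the edge gadget of~\cite{CCFS}. Joining a second graph to its central vertex makes their other gadgets unnecessary.

\begin{lemma}\label{lem:gadget}
Given graphs $G$ and $H$, where $H$ has $m\geqslant1$ edges, one can build in polynomial time a connected graph $U$ with
\[
\tau(U)=m+1+\tau(G)\qquad\text{and}\qquad \tau_c(U)=\tau(U)+\tau(H).
\]
\end{lemma}

\begin{proof}
Take a copy of $G$, and add the elements of $V(H)$, the elements of $E(H)$, and $w$ as new vertices. Join $w$ to all of $V(G)\cup V(H)$, and join each $e\in E(H)$ to its two ends in $V(H)$. Finally, attach a pendant vertex to each member of $F=E(H)\cup\{w\}$. This is $U$. Let $C_G$ and $C_H$ be minimum vertex covers of $G$ and $H$.

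The $m+1$ pendant edges are disjoint from each other and from $G$, and $F\cup C_G$ covers $U$. This gives the value of $\tau(U)$.

The cover $F\cup C_G\cup C_H$ is connected. Conversely, let $D$ be a connected vertex cover of $U$. Then $|D|\geqslant m+1\geqslant2$, so $F\subseteq D$, as otherwise a pendant vertex would be isolated in $U[D]$. A path in $U[D]$ from $e\in E(H)$ to $w$ passes through an end of $e$. Hence $D\cap V(H)$ covers $H$. Since $D\cap V(G)$ covers $G$, we get $|D|\geqslant m+1+\tau(G)+\tau(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Binary search with an NP-oracle finds $\tau$ and $\tau_c$, so the problem is in $\Theta_2^p$.

For hardness, write $r=1+p/q$ with integers $0<p<q$. Given $G$ and $H$, put $m=|E(H)|$ and $c=pm+1$. Let $G'$ be the disjoint union of $q$ copies of $G$ and $(q-p-1)c$ single edges. Let $H'$ be the disjoint union of $p$ copies of $H$ and $pc$ single edges. Applied to $G'$ and $H'$, Lemma~\ref{lem:gadget} gives a connected graph $U$ with
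\begin{align*}
\tau(U)&=(pm+pc)+1+q\,\tau(G)+(q-p-1)c=q\,(\tau(G)+c),\\
\tau_c(U)-\tau(U)&=p\,(\tau(H)+c).
\end{align*}
Thus $\tau_c(U)/\tau(U)\leqslant 1+p/q$ if and only if $\tau(H)\leqslant\tau(G)$.
\end{proof}

\subsection{Structural results}\label{sec:nec}

We first check that (i) implies (ii) in Theorems~\ref{thm:1}--\ref{thm:32}. We have $\tau_c(P_k)=k-2$ and $\tau_c(C_k)=k-1$ for $k\geqslant3$. So $P_5$ and $C_4$ have PoC $3/2$, $C_5$ has PoC $4/3$, and $C_6$ has PoC $5/3$.

Each graph in Fig.~\ref{fig} is covered by $\{v_2,v_4,v_6\}$. A connected vertex cover of it meets both $\{v_1,v_2,v_3\}$ and $\{v_5,v_6,v_7\}$, and so contains the cutvertex $v_4$. It contains two vertices of $\{v_1,v_2,v_3\}$, since a single one would have to be $v_2$ and would be isolated. The same holds for $\{v_5,v_6,v_7\}$. Hence $P_7$, $\Delta_1$ and $\Delta_2$ have PoC at least $5/3$.

In each theorem, condition (ii) passes to induced subgraphs, and $\tau$ and $\tau_c$ are additive over components. So for the converse it suffices to bound $\tau_c(G)$ when $G$ satisfies (ii), is connected, and has an edge. We assume the last two properties from now on.

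\subsection{PoC-Perfect graphs}

We keep the extremal choice and the exchange used in~\cite{CCFS}, but we only need to look at five vertices.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Cycles of length at least six contain an induced $P_5$, so (ii) and (iii) are equivalent. Assume (ii), and choose a minimum vertex cover $C$ for which $G[C]$ has as few components as possible. Suppose it has more than one. By Observation~\ref{obs}(a), some $x\notin C$ has neighbors $a$ and $b$ in different components.

If $N(a)\subseteq N[x]$, then $(C\setminus\{a\})\cup\{x\}$ is a minimum vertex cover with fewer components: $x$ takes over all adjacencies of $a$ and is also adjacent to $b$. So $a$ has a neighbor $a'\notin N[x]$, and likewise $b$ has a neighbor $b'\notin N[x]$. As $G$ is $C_4$-free, neither $a'b$ nor $b'a$ is an edge, and in particular $a'\neq b'$. Then $a',a,x,b,b'$ induce $P_5$ or $C_5$, a contradiction.
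\end{proof}

\subsection{PoC-Near-Perfect graphs}

\subsubsection{Threshold $4/3$}

The induced path below is the one used in~\cite{CCFS} for covers with three components. An extremal choice makes it work for any number of components.

\begin{proof}[Proof of Theorem~\ref{thm:43}]
Let $G$ be $(P_5,C_4)$-free. By Theorem~\ref{thm:1} we may assume that $G$ has an induced $C_5$, so $\tau(G)\geqslant3$. It is then enough to show $\tau_c(G)\leqslant\tau(G)+1$.

Let $C$ be a minimum vertex cover, and choose $x\notin C$ adjacent to as many components of $G[C]$ as possible. Suppose that $G[C\cup\{x\}]$ is disconnected. Apply Observation~\ref{obs}(a) to its component containing $x$. We obtain $y\notin C\cup\{x\}$ adjacent to two components $S$ and $T$ of $G[C]$, where $x$ is adjacent to $S$ but not to $T$. By the choice of $x$, some component $R$ of $G[C]$ is adjacent to $x$ but not to $y$. Take a shortest path from $x$ to $y$ with inner vertices in $S$, and extend it by a neighbor of $x$ in $R$ and a neighbor of $y$ in $T$. This is an induced path on at least five vertices, a contradiction.
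\end{proof}

\subsubsection{Threshold $3/2$}\label{sec:32}

For a vertex cover $C$, let $L(C)$ be the set of isolated vertices of $G[C]$.

\begin{lemma}\label{lem:main}
Let $G$ be a connected $(P_7,C_6,\Delta_1,\Delta_2)$-free graph, and let $C$ be a minimum vertex cover with $|L(C)|$ as small as possible. If $|L(C)|\geqslant2$, then some vertex is adjacent to every vertex of $L(C)$.
\end{lemma}

\begin{proof}
Put $L=L(C)$ and $I=V(G)\setminus C$. The sets $L$ and $I$ are independent, and all neighbors of a vertex of $L$ lie in $I$.

\medskip\noindent
\textbf{Step 1.} \emph{Every vertex of $L$ has at least two neighbors.}

Suppose that $v\in L$ has only one neighbor $u$. Since $|L|\geqslant2$, the connected graph $G$ is not just the edge $uv$. So $u$ has another neighbor, which lies in $C$. Then $C'=(C\setminus\{v\})\cup\{u\}$ is a minimum vertex cover in which $u$ is not isolated. Removing $v$ isolates no new vertex, because $v$ has no neighbor in $C$. Hence $L(C')\subseteq L\setminus\{v\}$, against the choice of $C$.

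\medskip\noindent
\textbf{Step 2.} \emph{Any two vertices $u,v\in L$ have a common neighbor.}

Suppose not. Their distance is then at least four, since a path of length three between them would have both inner vertices in $I$. Write a shortest path as $u=v_2,v_3,\dots,v_k=v$, where $k\geqslant6$. By Step~1, $u$ has a neighbor $v_1\neq v_3$. It lies off the path. It is not adjacent to $v_3$, as both are in $I$, nor to any of $v_5,\dots,v_k$, as the path is shortest. So if $k\geqslant7$, the only possible chord of $v_1v_2\dots v_7$ is $v_1v_4$.

If $k=6$, choose in the same way a neighbor $v_7\neq v_5$ of $v=v_6$. Its only possible neighbor among $v_2,\dots,v_5$ is $v_4$. Moreover $v_1\neq v_7$ by our assumption on $u$ and $v$, and $v_1v_7$ is not an edge, as both ends are in $I$.

In either case $v_1,\dots,v_7$ induce a graph of Fig.~\ref{fig}, a contradiction.

\medskip\noindent
\textbf{Step 3.} \emph{All vertices of $L$ have a common neighbor.}

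Otherwise, let $M\subseteq L$ be a minimal set with no common neighbor. By Step~2, $M$ contains three distinct vertices $a,b,c$. For $s\in\{a,b,c\}$, let $x_s\in I$ be a common neighbor of $M\setminus\{s\}$; it is not adjacent to $s$. Then $a,x_c,b,x_a,c,x_b$ is an induced $C_6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:32}]
By Section~\ref{sec:nec}, we only need to bound $\tau_c(G)$ for a connected $(P_7,C_6,\Delta_1,\Delta_2)$-free graph $G$ with an edge. Choose $C$ as in Lemma~\ref{lem:main}. Let $G[C]$ have $\ell$ isolated vertices and $k$ other components, so that
\[
\ell+2k\leqslant\tau(G).
\]
If $\ell\leqslant1$, then $G[C]$ has at most $k+1$ components, and Observation~\ref{obs}(b) gives
\[
\tau_c(G)\leqslant\tau(G)+k\leqslant\tfrac32\,\tau(G).
\]
If $\ell\geqslant2$, add to $C$ the common neighbor given by Lemma~\ref{lem:main}. The new cover has $\tau(G)+1$ vertices and at most $k+1$ components. Since now $2+2k\leqslant\tau(G)$, Observation~\ref{obs}(b) gives
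\[
\tau_c(G)\leqslant\tau(G)+1+k\leqslant\tfrac32\,\tau(G).\qedhere
\]
\end{proof}

\end{document}
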